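\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
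\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Bethe Ansatz for an Arbitrary Formal Group Law]{The Bethe Ansatz and Quantum Schubert Calculus for an Arbitrary Formal Group Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorbounov and Korff described the quantum cohomology and quantum K-theory of Grassmannians by Bethe ansatz equations for the multiplicative formal group law. We extend this description to every complex oriented cohomology theory. For any formal group law over any ring, the Bethe algebra is the equivariant quantum ring defined by an explicit smooth compactification of the space of rational curves. For Kontsevich's spaces of stable maps, in characteristic zero, the quantum ring is the Bethe algebra with a dressed twist parameter. Over $\C$ the dressing can be removed for all Grassmannians exactly when the group law is hyperbolic, in which case the equations are those of the six-vertex model.
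\end{abstract}

\maketitle

\section{Introduction}

In a complex oriented cohomology theory the first Chern class of a tensor product of line bundles is given by a formal group law. By Quillen's theorem complex cobordism carries the universal law. Ordinary cohomology and K-theory are the members $\beta=0$ and $\beta=-1$ of the multiplicative family $x+y+\beta xy$.

Gorbounov and Korff \cite{GK} attached to this family a five-vertex lattice model and a ring $qh_n^*$, the coordinate ring of its Bethe ansatz equations. Their main theorem \cite[Thm 1.1]{GK} identifies three specialisations of $qh_n^*$ with the equivariant quantum cohomology, the quantum K-theory and the equivariant K-theory of the Grassmannian. They conjectured that equivariant quantum K-theory is a fourth, and Buch, Chaput, Mihalcea and Perrin proved this \cite{BCMP}. Since then the Yang--Baxter algebra of the model has been realised geometrically and applied to the structure constants \cite{GKM1,GKM2}, the ring has been recovered from Quot schemes \cite{SZ1,SZ2}, and the Bethe ansatz has been extended to partial flag varieties \cite{HK2,Guo}. All of these results stay within the multiplicative family.

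Gromov--Witten invariants also exist beyond this family. Coates and Givental \cite{CG} defined them in rational cobordism and expressed them through cohomological descendant invariants. Huq-Kuruvilla \cite{HK1} gave a K-theoretic version, which includes the theory of the $\chi_y$-genus. Abouzaid, McLean and Smith \cite{AMS} constructed quantum products in Morava-local theories; see also the recent framework \cite{Fr}. We know of no computation of the quantum ring of a Grassmannian in these theories.

In this article we determine how far the theorem of Gorbounov and Korff extends. Outside the multiplicative family, integrals are not birational invariants, so the answer depends on how the space of rational curves is compactified. We give one compactification for which the theorem holds for every law. For stable maps we find both the correction that is needed in general and the exact class of laws that need none.

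\subsection{Statement of results}

Fix $0<n<N$ and set $k=N-n$. Let $X=\Gr_{n,N}$ be the Grassmannian of $n$-planes in $\C^N$ and $\T\subset GL(N)$ the diagonal torus. Let $x\oplus y=F(x,y)$ be a formal group law over a commutative ring $R$, with subtraction $\ominus$. Put
\[
\Lambda=R\ps{t_1,\dots,t_N},\qquad \cS=\Lambda\ps{y_1,\dots,y_n}^{\mathbb S_n},
\]
and let $h_\T(X)$ be the equivariant cohomology of $X$ belonging to $F$, a $\Lambda$-algebra. The \emph{Bethe ansatz equations} of $F$ are $B_1=\dots=B_n=0$, where
\begin{equation}\label{BAE}
B_i=\prod_{j=1}^N(y_i\ominus t_j)-q\prod_{j\ne i}\frac{y_i\ominus y_j}{y_j\ominus y_i}\,.
\end{equation}
Each fraction is an invertible power series. As $B_1$ is symmetric in $y_2,\dots,y_n$, there are unique $B^{(l)}\in\cS\ps q$ with $B_i=\sum_{l=0}^{n-1}B^{(l)}y_i^l$ for all $i$. The \emph{Bethe algebra} is
\begin{equation}\label{qh}
qh_n^*(F)=\cS\ps q/\langle B^{(0)},\dots,B^{(n-1)}\rangle .
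\end{equation}
Equivalently, with $e(x)=\prod_i(x\oplus y_i)$, one imposes that there is a power series $h(x)$ with
\[
h(x)\,e(\ominus x)=\prod_{j=1}^N(x\ominus t_j)\prod_{i=1}^n\frac{y_i\ominus x}{x\ominus y_i}+q .
\]
For the multiplicative law this is the functional relation \cite[(1.2)]{GK}.

On the geometric side, let $\langle a,b,c\rangle$ be a symmetric $\Lambda\ps q$-trilinear form on $h_\T(X)\ps q$ which reduces to $\int_Xabc$ at $q=0$. As in quantum K-theory \cite{Lee}, it defines a product by
\begin{equation}\label{star}
\langle a\star b,c,1\rangle=\langle a,b,c\rangle .
\end{equation}
Our first form comes from the scheme $\Quot_d$ of subsheaves $\iota:E\to\cO_{\PP^1}^N$ of rank $n$ and degree $-d$. With $(\zeta_1,\zeta_2,\zeta_3)=(0,1,\infty)$ set
\[
Y_d=\{(\iota,V_1,V_2,V_3)\in\Quot_d\times X^3\ :\ \operatorname{im}\iota(\zeta_i)\subset V_i,\ i=1,2,3\},
\]
and let $\ev_i:Y_d\to X$ be the projections. We show that $Y_d$ is a smooth projective compactification of the space of maps $\PP^1\to X$ of degree $d$. Hence
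\[
\langle a,b,c\rangle^Y=\sum_{d\ge0}q^d\int_{Y_d}\ev_1^*a\;\ev_2^*b\;\ev_3^*c
\]
is defined over every $R$. Label the fixed points of $X$ by the $n$-element subsets $\alpha\subset\{1,\dots,N\}$, and for $a\in h_\T(X)$ put
\begin{equation}\label{Phi}
\Phi(a)=\sum_\alpha a|_\alpha\prod_{j\notin\alpha}\frac{\prod_{i=1}^n(y_i\ominus t_j)}{\prod_{i\in\alpha}(t_i\ominus t_j)} .
\end{equation}
The denominators cancel in this sum, so $\Phi(a)\in\cS$.

\begin{theorem}\label{thmA}
Let $F$ be any formal group law over any commutative ring.
\begin{itemize}
\item[(i)] The algebra $qh_n^*(F)$ is free of rank $\binom Nn$ over $\Lambda\ps q$. For the product defined by $\langle\ ,\ ,\ \rangle^Y$, the map $a\mapsto\Phi(a)/\Phi(1)$ is a ring isomorphism $(h_\T(X)\ps q,\star)\cong qh_n^*(F)$.
\item[(ii)] If $F=x+y+\beta xy$, then $\Phi(1)=1$, the map $\Phi$ sends Schubert classes to factorial Grothendieck polynomials, and the structure constants are those of the ring $qh_n^*$ of \cite{GK}. For $\beta=0$ and $\beta=-1$ the product $\star$ is that of $QH_\T^*(X)$ and $QK_\T(X)$, respectively.
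\end{itemize}
\end{theorem}

Thus Theorem 1.1 and Conjecture 1.2 of \cite{GK} are specialisations of one statement in integral complex cobordism.

Our second form comes from stable maps. The spaces $\Mbar_{0,3}(X,d)$ are orbifolds, so we assume $\Q\subset R$ and choose how their twisted sectors contribute to integrals. We call such a choice $\varphi$ an \emph{orbifold extension} of $F$ (Definition \ref{def:ext}). Discarding the twisted sectors gives the invariants of Coates and Givental. Kawasaki's formula gives quantum K-theory and its $\chi_y$-version. Denote by $Qh_\T^\varphi(X)$ the module $h_\T(X)\ps q$ with the product defined by
\[
\langle a,b,c\rangle^\varphi=\sum_{d\ge0}q^d\int^\varphi_{\Mbar_{0,3}(X,d)}\ev_1^*a\;\ev_2^*b\;\ev_3^*c .
\]
Write $y_i=f(u_i)$, where $f$ is the exponential of $F$. For $W\in q\,\cS\ps q$ the \emph{dressed Bethe algebra} $qh_n^*(F,W)$ is defined by \eqref{qh} after replacing the factor $q$ in $B_i$ by $q\exp(\partial W/\partial u_i)$. All our rings reduce to $h_\T(X)$ at $q=0$. An \emph{isomorphism of deformations} is an isomorphism of $\Lambda\ps q$-algebras which is the identity modulo $q$.

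\begin{theorem}\label{thmB}
Let $R$ be a domain containing $\Q$ and $\varphi$ any orbifold extension of $F$. There are a series $W\in q\,\cS\ps q$ and an isomorphism of deformations
\[
Qh_\T^\varphi(X)\cong qh_n^*(F,W).
\]
For the invariants of Coates and Givental, $W$ and the isomorphism are computed from an explicit hypergeometric series by the triangular equation \eqref{birk}.
\end{theorem}

\begin{theorem}\label{thmC}
For a formal group law $F$ over $\C$ the following are equivalent.
\begin{itemize}
\item[(a)] For some orbifold extension $\varphi$ there are isomorphisms of deformations $Qh_\T^\varphi(\Gr_{n,N})\cong qh_n^*(F)$ for all $0<n<N$.
\item[(b)] The same holds for the projective spaces $\Gr_{1,N}$ and for $\Gr_{2,4}$.
\item[(c)] $F$ is hyperbolic, that is, for some $\mu,\nu\in\C$,
\begin{equation}\label{hyp}
F(x,y)=\frac{x+y+(\mu+\nu)xy}{1-\mu\nu xy}\,.
\end{equation}
\end{itemize}
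If (c) holds, then (a) holds for the Kawasaki extension \eqref{kaw}.
\end{theorem}

For $\mu\ne\nu$ the substitution $w_i=e^{(\mu-\nu)u_i}$, $\varepsilon_j=e^{(\mu-\nu)f^{-1}(t_j)}$ turns the Bethe ansatz equations of \eqref{hyp} into those of the six-vertex model,
\[
\prod_{j=1}^N\frac{\varepsilon_j-w_i}{\nu w_i-\mu\varepsilon_j}=q\prod_{j\ne i}\frac{\mu w_i-\nu w_j}{\nu w_i-\mu w_j}\,.
\]
The five-vertex case of \cite{GK} is $\mu\nu=0$. Pushkar, Smirnov and Zeitlin \cite{PSZ} obtained six-vertex equations from quasimaps to the cotangent bundle $T^*X$. By Theorem \ref{thmC} they also describe the quantum $\chi_y$-theory of stable maps to $X$ itself. Every other law, in particular that of a non-degenerate elliptic genus, requires a dressing.

\begin{remark}
The compactification $Y_d$ is our choice, and Theorem \ref{thmC} shows that in general its ring differs from the one for stable maps. For an arbitrary orbifold extension we give only the first coefficient of $W$ in closed form. We do not construct a lattice model for general $F$, and we do not compare our products with those of \cite{AMS,Fr}.
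\end{remark}

\subsection{Outline of the article}

\begin{description}
\item[Section 2] We fix conventions, define orbifold extensions and give a criterion for a quantum ring to be a Bethe algebra.
\item[Section 3] We express integrals over Quot schemes as sums over Bethe roots, show that $Y_d$ is smooth and prove Theorem \ref{thmA}.
\item[Section 4] We identify a generating series for stable maps with a dressed hypergeometric series and deduce Theorem \ref{thmB}.
\item[Section 5] A rigidity argument removes the dressing for hyperbolic laws. A discriminant shows that it cannot be removed otherwise. This proves Theorem \ref{thmC}.
\end{description}

\section{Preliminaries}

This section collects the standard facts we need and one algebraic lemma.

\subsection{Equivariant cohomology of the Grassmannian}

We set $h_\T(X)=MU_\T^*(X)\otimes\Lambda$. Here $MU_\T^*$ is Borel equivariant cobordism, and the tensor product is taken along the map $MU_\T^*(\mathrm{pt})\to\Lambda$ classifying $F$. Integrals over smooth projective varieties are computed in cobordism and then specialised.

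Let $S$ and $Q$ be the tautological sub- and quotient bundle. The $y_i$ are the Chern roots of $S^\vee$ and the $t_j$ those of $(\C^N)^\vee$, so $y$ restricts to $t_\alpha=(t_i)_{i\in\alpha}$ at the fixed point $\alpha$. The ring $h_\T(X)$ is the quotient of $\cS$ by the condition that $\prod_i(x-y_i)$ divide $\prod_j(x-t_j)$. It is free of rank $\binom Nn$, restriction to the fixed points is injective, and the pairing $\int_Xab$ is perfect. Since $x\ominus t$ is $x-t$ times a unit,
\begin{equation}\label{classical}
qh_n^*(F,W)/\langle q\rangle=h_\T(X).
\end{equation}
Whenever $\Q\not\subset R$ it is understood that $W=0$.

\subsection{Logarithmic coordinates and orbifolds}

Let $\Q\subset R$. The exponential $f(u)=u+\cdots$ satisfies $f(u)\oplus f(v)=f(u+v)$. Put
\[
\varphi=1/f,\qquad t_j=f(s_j),\qquad y_i=f(u_i).
\]
The Chern--Dold character identifies $h_\T(X)$ with the completion of $H_\T^*(X;R)$. In these coordinates weights and Chern roots refer to ordinary cohomology. The weights of $T_\alpha X$ are $s_i-s_j$ with $i\in\alpha$, $j\notin\alpha$. The Schur polynomials in $u$ of shapes $\lambda\subset(k^n)$ form a basis of $h_\T(X)$. By Riemann--Roch, the integral of our theory over a smooth projective variety is the ordinary integral against $\prod_v v\varphi(v)$, where $v$ runs over the Chern roots of the tangent bundle.

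\begin{definition}\label{def:ext}
An \emph{orbifold extension} of $F$ consists of an integer $r\ge0$ and arbitrary series $\varphi_\kappa\in R\ps u$ for $0\ne\kappa\in(\Q/\Z)^r$. We put $\varphi_0=\varphi$. For a smooth proper Deligne--Mumford stack $\cM$, let $\mathcal{I}\cM$ be the stack of its objects equipped with $r$ commuting automorphisms. Over $\mathcal I\cM$ a vector bundle $V$ on $\cM$ splits into subbundles $V_\kappa$ with eigenvalues $e^{2\pi\mathrm i\kappa}$. We set
\[
\varphi(V)=\prod_\kappa\ \prod_{v\text{ root of }V_\kappa}\varphi_\kappa(v),\qquad
\int_\cM^\varphi\gamma=\int_{\mathcal I\cM}\gamma\;c_{\rm top}(T\mathcal I\cM)\,\varphi(T\cM).
\]
\end{definition}

Since $T\mathcal I\cM=(T\cM)_0$, the integrand is a power series, and for a variety we recover the previous integral. Suppose a torus acts on $\cM$ with fixed components $\mathcal F$ and normal bundles $N_{\mathcal F}$. The fixed locus of $\mathcal I\cM$ is the union of the $\mathcal{IF}$, so the localisation formula \cite{GP} reads
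\begin{equation}\label{loc}
\int_\cM^\varphi\gamma=\sum_{\mathcal F}\int_{\mathcal F}^\varphi\gamma\,\varphi(N_{\mathcal F}).
\end{equation}
Stacks of genus zero stable maps to homogeneous varieties are smooth and proper \cite{FP}, so all this applies to them.

\begin{example}\label{ex:ext}
The case $r=0$ is the integral of \cite{CG}. For the law \eqref{hyp} the \emph{Kawasaki extension} has $r=1$ and
\begin{equation}\label{kaw}
\varphi_\kappa(u)=\frac{\nu w-\mu}{1-w},\qquad w=e^{-2\pi\mathrm i\kappa+(\mu-\nu)u}.
\end{equation}
The coefficients of these series are polynomials in $\mu,\nu$, which defines them also for $\mu=\nu$. Let $\mu\ne\nu$, and let $\ch$ assign $e^{2\pi\mathrm i\kappa+(\nu-\mu)v}$ to an eigenline of type $\kappa$ with Chern root $v$. The equivariant form of Kawasaki's Riemann--Roch theorem \cite{Ka,Ve} states that
\begin{equation}\label{KRR}
\int_\cM^\varphi\ch V=\sum_l(-\mu)^{\dim\cM-l}\nu^l\,\ch\chi_\T(\cM,V\otimes\Omega_\cM^l).
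\end{equation}
This gives the $\chi_y$-invariants of \cite{HK1}, and quantum K-theory for $(\mu,\nu)=(-1,0)$. Orbifold elliptic genera \cite{BL} are of the form in Definition \ref{def:ext} with $r=2$.
\end{example}

\subsection{A criterion}

\begin{lemma}\label{lem:crit}
Let $\langle\ ,\ ,\ \rangle$ be a form as in \eqref{star}. Let $\Psi:h_\T(X)\ps q\to qh_n^*(F,W)$ and $\mathrm{tr}:qh_n^*(F,W)\to\Lambda\ps q$ be $\Lambda\ps q$-linear maps such that $\Psi$ is the identity modulo $q$ and
\[
\langle a,b,c\rangle=\mathrm{tr}\big(\Psi(a)\Psi(b)\Psi(c)\big).
\]
Then $a\mapsto\Psi(a)/\Psi(1)$ is an isomorphism of deformations $(h_\T(X)\ps q,\star)\cong qh_n^*(F,W)$.
\end{lemma}

\begin{proof}
Lift $\Psi$ to a map into $\cS\ps q$. By \eqref{classical} every $g\in\cS\ps q$ has the form $\Psi(a)+\sum_lg_lB^{(l)}+qg'$. Iterating and summing $q$-adically shows that $\Psi$ is onto. It is injective because the pairing $\langle a,b,1\rangle$ is perfect. So $qh_n^*(F,W)$ is free of finite rank, $\Psi(1)\equiv1$ is invertible in it, and the pairing $\mathrm{tr}(gg')$ is perfect. Now \eqref{star} gives $\Psi(a\star b)\Psi(1)=\Psi(a)\Psi(b)$.
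\end{proof}

\begin{remark}
The choice of metric in \eqref{star} is immaterial. Suppose that a commutative Frobenius algebra deforms $h_\T(X)$ and has the same three-point function. Its product satisfies $(a\star b)\cdot1=a\cdot b$, where the class $1$ need not be its unit. Division by this class is therefore an isomorphism of deformations.
\end{remark}

\section{Quot schemes and the Bethe ansatz}

Quot schemes were brought into quantum Schubert calculus by Bertram \cite{Be}. The localisation below is that of Marian and Oprea \cite{MO}, which Sinha and Zhang \cite{SZ2} carried out in K-theory.

\subsection{A residue formula}

The scheme $\Quot_d$ is smooth, irreducible and projective \cite{St}. Let $\cE$ be the universal subsheaf on $\PP^1\times\Quot_d$, let $\cE_\zeta$ be its restriction to $\zeta\in\PP^1$, and let $\pi$ be the projection to $\Quot_d$. In K-theory
\begin{equation}\label{TQ}
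T\Quot_d=R\pi_*\mathcal Hom(\cE,\cO^N)-R\pi_*\mathcal Hom(\cE,\cE).
\end{equation}
For $g\in\cS\ps q$ define
\[
\Tr_W(g)=\sum_{d\ge0}q^d\int^\varphi_{\Quot_d}g(\cE_0^\vee)\,\exp\big(\pi_*W(\cE^\vee)\big)\in\Lambda\ps q ,
\]
where symmetric series are evaluated on Chern roots and $\pi_*$ is ordinary integration over $\PP^1$. For $W=0$ we may use the cobordism integral, so $\Tr_0$ is defined over every $R$. It is continuous, because a monomial of degree $m$ in the Chern classes integrates to a series of order at least $m-\dim\Quot_d$ in $t$.

Let $R\supset\Q$ be a domain and $\mathbb K$ the fraction field of $\Lambda$. At $q=0$ the dressed Bethe ansatz equations have the simple solution $u=s_\alpha$. It lifts uniquely to a \emph{Bethe root} $u_\alpha\in s_\alpha+q\,\mathbb K\ps q^n$. A series in $u$ is evaluated at $u_\alpha$ by Taylor expansion at $s_\alpha$.

\begin{proposition}\label{prop:res}
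If $R\supset\Q$ is a domain, then
\begin{equation}\label{VI}
\Tr_W(g)=\sum_\alpha\frac{g\,\prod_{i\ne j}f(u_i-u_j)}{\det(\partial B_i/\partial u_j)}\bigg|_{u=u_\alpha},
\end{equation}
and $\Tr_W$ factors through $qh_n^*(F,W)$. Over every $R$, $\Tr_0$ factors through $qh_n^*(F)$.
\end{proposition}

\begin{proof}
A $\T$-fixed subsheaf is a sum of subsheaves $\cO(-d_i)\subset\cO$ of the summands $i\in\alpha$ of $\cO^N$. The fixed components are therefore the products $\PP_\alpha^\bd=\prod_{i\in\alpha}\PP^{d_i}$ with $|\bd|=d$. When $\alpha$ is given we index $u$ and $\bd$ by its elements. On $\PP^1\times\PP_\alpha^\bd$ the Chern roots of $\cE^\vee$ are $u_i+d_i[\mathrm{pt}]$, where $u_i=s_i+\xi_i$ and $\xi_i$ is the hyperplane class. Hence $\pi_*W=\sum_id_i\,\partial W/\partial u_i$. Moreover \eqref{TQ} has the roots $u_i-s_j$ with multiplicity $d_i+1$, minus the roots $u_i-u_j$ with multiplicity $d_i-d_j+1$. Its $\T$-invariant part is the tangent bundle of $\PP_\alpha^\bd$.

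Write $B_i=P_i-qV_i$ with $P_i=\prod_jf(u_i-s_j)$. By \eqref{loc} the contribution of $\PP_\alpha^\bd$ is
\[
\Res_{\xi=0}\ g\prod_{i\ne j}f(u_i-u_j)\prod_i\frac{(qV_i)^{d_i}}{P_i^{d_i+1}}\,d\xi_i .
\]
We have $P_i=\xi_iU_i$ with $U_i$ a unit of $\mathbb K\ps\xi$. The Lagrange--Good formula \cite{Ge} says that
\[
\sum_\bd q^{|\bd|}\,[\xi^\bd]\Big(H\prod_iA_i^{d_i}\Big)=\frac{H}{\det(\delta_{ij}-q\,\partial A_i/\partial\xi_j)}\bigg|_{\xi_i=qA_i(\xi)} .
\]
Taking $A_i=V_i/U_i$ and $H=g\prod_{i\ne j}f(u_i-u_j)/\prod_iU_i$ gives \eqref{VI}.

The entries of $u_\alpha$ are distinct, so all $B^{(l)}$ vanish at $u_\alpha$, and $\Tr_W$ kills the ideal they generate. The Lazard ring embeds in its rationalisation, so this holds for $\Tr_0$ and the universal law. The last claim follows by specialisation and continuity.
\end{proof}

\subsection{A smooth compactification}

By definition $Y_d$ is the zero scheme in $\Quot_d\times X^3$ of the tautological section of $\bigoplus_{i=1}^3\mathcal Hom(\cE_{\zeta_i},Q_i)$, where $Q_i$ is pulled back from the $i$th factor $X$.

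\begin{proposition}\label{prop:smooth}
This section is transverse to the zero section. The variety $Y_d$ is smooth, projective and irreducible, and contains the space of maps $\PP^1\to X$ of degree $d$ as a dense open subset.
\end{proposition}

\begin{proof}
Take a point of $Y_d$ and let $\mathrm{pr}_i:\C^N\to\C^N/V_i$ be the projections. Vary $\iota$ by $\dot\iota\in\Hom(E,\cO^N)$ and $V_i$ by $\dot V_i\in\Hom(V_i,\C^N/V_i)$. The derivative of the section is
\[
\big(\mathrm{pr}_i\,\dot\iota(\zeta_i)-\dot V_i\,\iota(\zeta_i)\big)_{i=1,2,3}.
\]
Suppose that the maps $\eta_i\in\Hom(\C^N/V_i,E_{\zeta_i})$ annihilate all these vectors under the trace pairing. Varying the $\dot V_i$ gives $\iota(\zeta_i)\eta_i=0$. Varying $\dot\iota$ and using Serre duality shows that the $\eta_i\mathrm{pr}_i$ are the residues of a global section $\eta$ of
\[
\mathcal Hom(\cO^N,E)\otimes\Omega^1_{\PP^1}(\zeta_1+\zeta_2+\zeta_3).
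\]
Then $\iota\eta$ is a matrix of one-forms with at most simple poles and zero residues. These forms are regular on $\PP^1$ and hence vanish. Since $\iota$ is injective as a map of sheaves, $\eta=0$. This proves transversality.

The proper map $Y_d\to\Quot_d$ is onto and its fibres are products of Grassmannians. So $Y_d$ is connected, and being smooth it is irreducible. The map is an isomorphism over the non-empty open set of subbundles, which is the space of maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(i)]
Let $E_y$ denote a bundle of rank $n$ whose dual has Chern roots $y$. Then \eqref{Phi} is the localisation formula for $\int_Xa\,c_{\rm top}(\mathcal Hom(E_y,Q))$, computed in our cohomology theory. Hence $\Phi(a)\in\cS$. Setting $y=t_\alpha$ in \eqref{Phi} gives $a|_\alpha$, so $\Phi(a)$ maps to $a$ in $h_\T(X)$.

By Proposition \ref{prop:smooth} the cobordism class of $Y_d$ in $\Quot_d\times X^3$ is the product of the top Chern classes of the $\mathcal Hom(\cE_{\zeta_i},Q_i)$. The Chern classes of $\cE_\zeta$ do not depend on $\zeta$. Integrating over $X^3$ first, we find
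\[
\langle a,b,c\rangle^Y=\Tr_0\big(\Phi(a)\Phi(b)\Phi(c)\big).
\]
Proposition \ref{prop:res} and Lemma \ref{lem:crit} complete the proof.
\end{proof}

\begin{example}
For $n=1$ the Bethe algebra is $\Lambda\ps{y,q}/\langle\prod_j(y\ominus t_j)-q\rangle$. Take $N=2$, $t=0$ and $F=x+y+\sum a_{ij}x^iy^j$. Then $y^2=q$, $\Phi(\mathrm{pt})=y$ and $\Phi(1)=1+\sum_{i\ge2}a_{i1}y^i$. So the normalisation by $\Phi(1)$ is needed in general.
\end{example}

\subsection{The multiplicative law}

\begin{proof}[Proof of Theorem \ref{thmA}(ii)]
The Schubert classes are the images in $h_\T(X)$ of the factorial Grothendieck polynomials $G_\lambda=G_\lambda(y|\ominus t)$, $\lambda\subset(k^n)$; see \cite[Sec.~5.2]{GK}. By their determinant formula \cite[Sec.~2.7]{GK} these are symmetric polynomials of degree at most $k$ in each $y_i$. The same holds for every $\Phi(a)$, since $y\ominus t=(y-t)/(1+\beta t)$. Such polynomials are spanned by the Schur polynomials of shapes in $(k^n)$, so they map isomorphically onto $h_\T(X)$. Thus $\Phi$ sends the Schubert classes to the $G_\lambda$, and $1$ to $1$.

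In \cite[Sec.~4.4]{GK} the basis vectors of $qh_n^*$ multiply like the functions $G_\lambda$ on the set of Bethe roots. Our equations \eqref{BAE} specialise to theirs, because $(y_i\ominus y_j)/(y_j\ominus y_i)=-(1+\beta y_i)/(1+\beta y_j)$. Hence the structure constants agree.

Finally we use birational invariance, as in \cite{BM}. The coarse space of $\Mbar_{0,3}(X,d)$ is irreducible \cite{KP} and has quotient, hence rational, singularities. By Proposition \ref{prop:smooth} it is equivariantly birational to $Y_d$ over $X^3$. A common equivariant resolution shows that the two fundamental classes have the same push-forward to $X^3$, and so do the two structure sheaves. So for $\beta=0$ and $\beta=-1$ the form $\langle\ ,\ ,\ \rangle^Y$ consists of the usual three-point invariants.
\end{proof}

\section{Stable maps and the dressed Bethe ansatz}

In this section $R\supset\Q$ is a domain and $\varphi$ is any orbifold extension. We follow Givental's method of characterising a generating series by its poles \cite{Gi}, in the form developed by Ciocan-Fontanine and Kim \cite{CK1,CK2}. For the additive law, the series $I^\theta$ below is the Hori--Vafa series \cite{BCK} with an exponential insertion as in \cite{CK2}. For $r=0$ one expects a dressing to exist in view of \cite{CG} and \cite{CK2}. The direct proof given here covers all extensions.

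\subsection{Admissible families}

Let $\C^\times$ act on $\PP^1$ with tangent weight $z$ at $0$. Let $\mathcal K$ be the ring obtained from $R\ps{s,z}$ by inverting all non-zero rational linear forms in $s,z$. A bar denotes the substitution $z\mapsto-z$, and $\rho$ always denotes a rational linear form in $s$, possibly zero.

Let $\tau$ be a general element of $h_\T(X)$, with formal coordinates $\tau_\lambda$ in some basis, and let $\partial_a$ be the derivative in the direction $a$. By \emph{degree} we mean the total degree in $q$ and $\tau$. Put $D=q\partial_q+\sum\tau_\lambda\partial_{\tau_\lambda}$.

Given $i\in\alpha$, $j\notin\alpha$ and $m\ge1$, set $\alpha'=(\alpha\setminus\{i\})\cup\{j\}$ and $\rho=(s_j-s_i)/m$. Consider the $mN$ linear forms
\begin{equation}\label{list}
l\rho,\qquad s_i-s_{j'}+l\rho\quad(j'\notin\alpha),\qquad s_{i'}-s_j+l\rho\quad(i'\in\alpha\setminus\{i\}),
\end{equation}
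where $1\le l\le m$. Exactly one of them is zero. Let $C_{\alpha,i,j,m}$ be $1/m$ times the product of the values of $\varphi$ on the others.

\begin{definition}
A family of series $Z_\alpha\in\mathcal K\ps{q,\tau}$ with constant term $1$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A)] Each coefficient of $(Z_\alpha)$, multiplied by a suitable product of forms $z-\rho$, is the tuple of restrictions of an element of $h_\T(X)\ps z$.
\item[(B)] Apart from $z=0$, the series $Z_\alpha$ has only simple poles at $z=\rho=(s_j-s_i)/m$ with $i\in\alpha$, $j\notin\alpha$, $m\ge1$, and
\[
\Res_{z=\rho}Z_\alpha\,dz=q^m\,C_{\alpha,i,j,m}\,Z_{\alpha'}|_{z=\rho}.
\]
\item[(C)] The series $z\log Z_\alpha$ has no pole at $z=0$.
\end{itemize}
For such a family we put
\[
\{a,b,c\}_Z=\sum_\alpha\varphi(T_\alpha X)\,(z^2\partial_a\partial_bZ_\alpha)\,\overline{(z\,\partial_cZ_\alpha)}\,\Big|_{\tau=0}.
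\]
\end{definition}

To verify (C) it is enough to show that
\begin{equation}\label{reg}
Z_\alpha\overline{Z_\alpha}\quad\text{and}\quad(zDZ_\alpha)\,\overline{Z_\alpha}\quad\text{have no pole at }z=0 .
\end{equation}
Indeed, the first series has constant term $1$, and the quotient of the second by the first is $zD\log Z_\alpha$.

We will obtain \eqref{reg} from the following observation. Let $\T\times\C^\times$ act on $\cM$ and let $\mathcal F$ be a component of the fixed locus of $\T$. Then the contribution of $\mathcal F$ to a $\T\times\C^\times$-equivariant integral has no pole at $z=0$, and its value at $z=0$ is found by forgetting the action of $\C^\times$. This is because $\mathcal F$ is proper and all $\T$-weights of $N_{\mathcal F}$ are non-zero, so that $\varphi(N_{\mathcal F})$ can be expanded over $\mathbb K$ in $\C^\times$-equivariant Chern classes.

\begin{lemma}\label{lem:unique}
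If two admissible families agree in degrees below $M$, then each coefficient of their difference in degree $M$ is the tuple of restrictions of an element of $z^{-1}h_\T(X)\ps z$.
\end{lemma}

\begin{proof}
Let $(\delta_\alpha)$ be such a coefficient. The residues in (B) are determined by lower degrees, so $\delta_\alpha$ has no pole at $z=\rho\ne0$. It is also the corresponding coefficient of the difference of the logarithms, so $z\delta_\alpha$ has no pole at $z=0$ by (C). The coordinates of $(z\delta_\alpha)$ in a basis of $h_\T(X)$ are combinations of the $z\delta_\alpha$ with coefficients independent of $z$. Hence they have no poles at any $z=\rho$, and by (A) they have no others.
\end{proof}

\subsection{The hypergeometric series}

For $m\ge0$ write
\[
(v)_m=\prod_{l=1}^mf(v+lz),\qquad(v)_{-m}=\prod_{l=0}^{m-1}\varphi(v-lz).
\]
For $\theta(u,z)\in\cS\ps{z,q,\tau}$ without terms of degree zero define
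\[
I_\bd(u)=\frac{\prod_{i\ne j}(u_i-u_j)_{d_i-d_j}}{\prod_{i=1}^n\prod_{j=1}^N(u_i-s_j)_{d_i}},\qquad
I^\theta(u)=\sum_{\bd\in\Z_{\ge0}^n}q^{|\bd|}\,e^{\theta(u+\bd z,z)/z}\,I_\bd(u),
\]
and set $I_\alpha^\theta=I^\theta(s_\alpha)$. We expand $\theta=\theta_0+z\theta_1+\cdots$ in powers of $z$.

\begin{proposition}\label{prop:I}
The family $I^\theta$ is admissible. With $W=\theta_0|_{\tau=0}$,
\[
\{a,b,c\}_{I^\theta}\big|_{z=0}=\Tr_W\big(e^{2\theta_1}\,\partial_a\theta_0\,\partial_b\theta_0\,\partial_c\theta_0\,|_{\tau=0}\big).
\]
\end{proposition}

\begin{proof}
\emph{Condition (A).} The product $(v)_m(-v)_{-m}$ is $(v+mz)/v$ times a unit. So $I^\theta(u)$ has at most simple poles at $u_i=u_j$, and being symmetric it has none there. Each coefficient is therefore a symmetric power series divided by a power of $z$ and by
\begin{equation}\label{den}
\Delta=\prod_{i,j}\prod_{l=1}^d(u_i-s_j+lz)
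\end{equation}
for some $d$. In $h_\T(X)\ps z$ we have $\prod_\alpha(\Delta-\Delta|_\alpha)=0$. Hence $\Delta$ divides $\prod_\alpha\Delta|_\alpha$, which is a rational multiple of a product of forms $z-\rho$.

\emph{Condition (B).} By \eqref{den} the non-zero poles of $I_\alpha^\theta$ are simple and lie at $\rho=(s_j-s_i)/m$ with $i\in\alpha$, $j\ne i$, $m\ge1$. Only the terms with $d_i\ge m$ can be singular there. Since $I_{\bd+\bd'}(u)=I_\bd(u)I_{\bd'}(u+\bd z)$, these terms add up to
\[
q^m\,I_{m\be_i}(s_\alpha)\,I^\theta(s_\alpha+mz\be_i),
\]
where $\be_i$ is the $i$th unit vector. At $z=\rho$ the argument of the last factor is $s_\alpha$ with $s_i$ replaced by $s_j$. No factor of \eqref{den} vanishes there, so the last factor is regular. Cancelling common factors gives
\begin{equation}\label{Im}
I_{m\be_i}(s_\alpha)=\prod_{l=1}^m\Big(\varphi(lz)\prod_{j'\notin\alpha}\varphi(s_i-s_{j'}+lz)\prod_{i'\in\alpha\setminus\{i\}}\varphi\big(s_{i'}-s_i-(m-l)z\big)\Big).
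\end{equation}
This is regular at $\rho$ if $j\in\alpha$, and has residue $C_{\alpha,i,j,m}$ if $j\notin\alpha$.

\emph{Condition (C) and the formula.} The $\C^\times$-fixed points of $\PP_\alpha^\bd$ are the subsheaves $\bigoplus_i\cO(-d_i'\cdot0-d_i''\cdot\infty)$ with $\bd'+\bd''=\bd$. The line bundle $\cO(m'\cdot0+m''\cdot\infty)$ has the cohomology weights $lz$ with $-m''\le l\le m'$, counted negatively in the usual way when the range is reversed. So \eqref{TQ} gives at these points
\begin{equation}\label{TQfix}
\varphi(T\Quot_d)=\varphi(T_\alpha X)\,I_{\bd'}(s_\alpha)\,\overline{I_{\bd''}(s_\alpha)} .
\end{equation}
Let $v$ be the $\T\times\C^\times$-equivariant Chern roots of $\cE_0^\vee$ on $\PP_\alpha^\bd$. They restrict to $s_\alpha+\bd'z$ at the fixed points. The class
\[
\Theta=\exp\frac{\theta(v,z)-\theta(v-\bd z,-z)}{z}
\]
is a power series in $v$ and $z$, and equals $\exp(2\theta_1+\sum_id_i\,\partial\theta_0/\partial u_i)$ at $z=0$. For $g\in\cS\ps{z,q,\tau}$ let $I_\alpha^\theta[g]$ be the series $I_\alpha^\theta$ with the factor $g(s_\alpha+\bd z,z)$ inserted in its $\bd$th term. Localisation for $\C^\times$ yields
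\begin{equation}\label{pair}
\varphi(T_\alpha X)\,I_\alpha^\theta[g]\,\overline{I_\alpha^\theta[g']}=\sum_\bd q^{|\bd|}\int^\varphi_{\PP_\alpha^\bd}\varphi(N_{\PP_\alpha^\bd})\,\Theta\,g(v,z)\,g'(v-\bd z,-z).
\end{equation}
By the observation above, this has no pole at $z=0$. At $z=\tau=0$ its sum over $\alpha$ is the localisation formula for $\Tr_W(e^{2\theta_1}gg')$. Both claims now follow from
\begin{gather*}
zDI_\alpha^\theta=I_\alpha^\theta\Big[D\theta+\sum_{i\in\alpha}(u_i-s_i)\Big],\qquad
z\partial_cI_\alpha^\theta=I_\alpha^\theta[\partial_c\theta],\\
z^2\partial_a\partial_bI_\alpha^\theta=I_\alpha^\theta[\partial_a\theta\,\partial_b\theta+z\,\partial_a\partial_b\theta].\qedhere
\end{gather*}
\end{proof}

\subsection{The series of stable maps}

Number the marked points of $\Mbar_{0,1+p}(X,d)$ from $0$ to $p$. The map $\ev_0$ is smooth because $GL(N)$ acts transitively on $X$. Let $\cM_{p,d}^\alpha$ be its fibre over $\alpha$. Let $L$ be the tangent line at the marked point $0$, twisted by the character of weight $z$, and write $c_1(L)=z-\psi$. Define
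\[
J_\alpha=1+\varphi(z)\Big(\tau|_\alpha+\sum_{p,d}\frac{q^d}{p!}\int^\varphi_{\cM_{p,d}^\alpha}\varphi(L)\prod_{i=1}^p\ev_i^*\tau\Big)\in\mathcal K\ps{q,\tau}.
\]
The sum runs over the pairs with $d>0$ or $p\ge2$, and the integrals are evaluated by \eqref{loc}.

\begin{proposition}\label{prop:J}
The family $J$ is admissible, and $\{a,b,c\}_J|_{z=0}=\langle a,b,c\rangle^\varphi$.
\end{proposition}

\begin{proof}
\emph{Condition (A).} On each component of $\mathcal I\Mbar_{0,1+p}(X,d)$ the class $\varphi(L)$ is either a power series or $(z-\psi)^{-1}$ plus a power series. On each $\T$-fixed component $\psi$ is a linear form in $s$ plus a nilpotent class. So there is a product $A(z)$ of forms $z-\rho$ such that $A(\psi)$ vanishes on the fixed locus. In \eqref{loc} we may then replace $A(z)/(z-\psi)$ by the polynomial $(A(z)-A(\psi))/(z-\psi)$. After this replacement the integrals over the fibres are the restrictions of one push-forward along $\ev_0$.

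\emph{Condition (B).} Consider a $\T$-fixed component of $\cM_{p,d}^\alpha$. If the point $0$ lies on a contracted component of the curve, then $\psi$ is nilpotent and the only pole involving $z$ is $z=0$. Otherwise it is a ramification point of an $m$-fold cover of the line joining $\alpha$ to some $\alpha'$. Then $\psi=\rho=(s_j-s_i)/m$, and the cover contributes a factor $\Z/m$ to the automorphism group.

If one of the $r$ automorphisms acts non-trivially on the cover, it acts non-trivially on $L$. Then $\varphi(L)$ is a power series and there is no pole at $\rho$. The remaining sectors carry the factor $\varphi(z-\rho)/m$.

On the line, $TX$ is the sum of $\cO(2)\oplus\cO(1)^{N-2}$ and a trivial bundle. The sections of its pull-back which vanish at the marked point have the weights \eqref{list}. The zero weight is cancelled by the rescaling of the cover. At the other ramification point, whose tangent weight is $\rho$, there are three possibilities.
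\begin{itemize}
\item Nothing is attached. The tangent space loses a weight $\rho$, which gives the factor $f(\rho)$.
\item It is a marked point. This gives the factor $\tau|_{\alpha'}$.
\item A map from $\cM_{p,d-m}^{\alpha'}$ is attached. The tangent space gains $T\cM_{p,d-m}^{\alpha'}$ and the smoothing of the node, which is the line $L$ of that stack at $z=\rho$.
\end{itemize}
These contributions add up to $f(\rho)J_{\alpha'}|_{z=\rho}$. The prefactor $\varphi(z)$ of $J_\alpha$ cancels $f(\rho)$ in the residue, and (B) follows.

\emph{Condition (C).} Let $\cG_{p,d}=\Mbar_{0,p}(X\times\PP^1,(d,1))$. A $\C^\times$-fixed map has a component $\{x\}\times\PP^1$. Over $0\in\PP^1$ this component carries nothing, a marked point, or a stable map to $X$. The corresponding normal directions are none, one of weight $z$, and one of weight $z$ together with $L$. For $x=\alpha$ these are the three kinds of terms in $J_\alpha$. Over $\infty$ we obtain $\overline{J_\alpha}$ in the same way.

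The $\T$-fixed locus of $\cG_{p,d}$ is the disjoint union of the closed substacks $\cG_{p,d}^\alpha$ on which the component of degree one over $\PP^1$ is $\{\alpha\}\times\PP^1$. Their contribution to
\[
\sum_{p,d}\frac{q^d}{p!}\int^\varphi_{\cG_{p,d}}\gamma\,\prod_{i=1}^p\ev_i^*\tau
\]
has no pole at $z=0$ for any equivariant class $\gamma$. For $\gamma=1$ this contribution is $\varphi(T_\alpha X)J_\alpha\overline{J_\alpha}$. Next let $H=c_1(S^\vee)$, let $\varpi$ be the projection from the universal curve and $\ev$ the universal map, and take
\[
\gamma=\varpi_*\ev^*(H\cdot[0])+\sum_{i=1}^p\ev_i^*[0].
\]
If degree $d'$ and $p'$ marked points lie over $0$, then $\gamma$ restricts to $H|_\alpha+(d'+p')z$. So the contribution is $\varphi(T_\alpha X)\,(H|_\alpha J_\alpha+zDJ_\alpha)\,\overline{J_\alpha}$. This proves \eqref{reg}.

\emph{The formula.} The same localisation gives
\[
\{a,b,c\}_J=\sum_dq^d\int^\varphi_{\cG_{3,d}}\ev_1^*(a\cdot[0])\,\ev_2^*(b\cdot[0])\,\ev_3^*(c\cdot[\infty]).
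\]
At $z=0$ the three point classes may be replaced by those of $0,1,\infty$. The fibre of $\cG_{3,d}\to(\PP^1)^3$ over $(0,1,\infty)$ is $\Mbar_{0,3}(X,d)$. Over the set of distinct triples, $\cG_{3,d}$ is the product of this fibre with $PGL(2)$. So the integral equals the one over $\Mbar_{0,3}(X,d)$.
\end{proof}

\subsection{Comparison of the two series}

Call $\theta$ \emph{reduced} if it has no terms of degree zero and is a combination, over $\Lambda\ps{z,q,\tau}$, of the Schur polynomials in $u$ of shapes $\lambda\subset(k^n)$. Write $\oint$ for the sum of the residues at all poles $v=\rho$. For $g\in\mathcal K$ put
\[
[g]_+=g(z)-\oint g(v)\,\varphi(z-v)\,dv .
\]
This operator commutes with multiplication by functions of $s$, fixes power series, and kills $\varphi(z-\rho)$ and all its derivatives. The next statement is the precise form of Theorem \ref{thmB}.

\begin{theorem}\label{thm:mirror}
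There is a unique reduced $\theta$ with $J=I^\theta$. Put $W=\theta_0|_{\tau=0}$ and $\Psi(a)=\partial_a\theta_0|_{\tau=0}$. Then $a\mapsto\Psi(a)/\Psi(1)$ is an isomorphism of deformations $Qh_\T^\varphi(X)\cong qh_n^*(F,W)$. If $r=0$, then $\theta$ is the unique reduced solution of
\begin{equation}\label{birk}
[f(z)\,I_\alpha^\theta]_+=f(z)+\tau|_\alpha\qquad\text{for all }\alpha .
\end{equation}
\end{theorem}

\begin{proof}
Adding a term $\eta$ of degree $M$ to $\theta$ changes $I_\alpha^\theta$ by $\eta(s_\alpha,z)/z$ and by terms of higher degree. The Schur polynomials form a basis of $h_\T(X)$. So Lemma \ref{lem:unique} and Propositions \ref{prop:I} and \ref{prop:J} give existence and uniqueness of $\theta$ by induction on $M$.

The terms linear in $\tau$ at $q=0$ show that $\partial_a\theta$ represents $z\varphi(z)a$ at $q=\tau=0$. Hence $\Psi$ is the identity modulo $q$. The two propositions also give
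\[
\langle a,b,c\rangle^\varphi=\Tr_W\big(e^{2\theta_1}|_{\tau=0}\,\Psi(a)\Psi(b)\Psi(c)\big).
\]
Now apply Proposition \ref{prop:res} and Lemma \ref{lem:crit}.

If $r=0$, then \eqref{loc} writes each integral in $J_\alpha$ as a combination of the $\varphi(z-\rho)$ and their derivatives, with coefficients independent of $z$. This gives \eqref{birk}. Adding $\eta$ changes the left hand side of \eqref{birk} in degree $M$ by $\eta(s_\alpha,z)f(z)/z$. So the equation determines $\theta$ degree by degree.
\end{proof}

\section{The hyperbolic group laws}

We now prove Theorem \ref{thmC}. The implication (a)$\Rightarrow$(b) is trivial. Throughout, $W$ is the series of Theorem \ref{thm:mirror}.

\subsection{Rigidity}

The following proposition proves (c)$\Rightarrow$(a), since $qh_n^*(F,W)=qh_n^*(F)$ when $W$ does not depend on $u$. Its last step is the classical argument for the rigidity of the $\chi_y$-genus; see \cite{Kr}.

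\begin{proposition}
For the law \eqref{hyp} with the Kawasaki extension, $W$ is independent of $u$.
\end{proposition}

\begin{proof}
By uniqueness, $\theta$ is a specialisation of the corresponding series over $\C[\mu,\nu]$. So we may assume $\mu\ne\nu$. Set $\tau=0$, $w=e^{(\mu-\nu)z}$ and $\varepsilon_j=e^{(\mu-\nu)s_j}$. Call a function \emph{tame} if it has the following two properties.
\begin{itemize}
\item It is rational in $w$ and $\varepsilon$, and lies in $\C(w)[\varepsilon_1^{\pm1},\dots,\varepsilon_N^{\pm1}]$ after multiplication by a product of factors $\varepsilon_j-w^m\varepsilon_i$ with $i\ne j$, $m\in\Z$.
\item For generic $z$ it stays bounded when $(\mu-\nu)s$ tends to infinity along any real ray with rationally independent coordinates.
\end{itemize}
Tame functions form a $\C(w)$-algebra. We claim that the coefficients of $I_\alpha^0$ and $J_\alpha$ are tame. Note that each $\varphi_\kappa(v)$ and each of its derivatives is a rational function of $e^{(\mu-\nu)v}$ which is finite at $0$ and $\infty$.

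For $I_\alpha^0$ use \eqref{TQfix} with $\bd''=0$. Near this fixed point, evaluation at $\infty$ is a $GL(N)$-equivariant map to $X$ and hence a submersion. So $I_\bd(s_\alpha)$ is the product of the values of $\varphi$ on the weights of the kernel of its differential. These weights are non-zero forms $s_i-s_j+mz$, possibly with $i=j$. Each such factor is tame.

By \eqref{loc}, a coefficient of $J_\alpha$ is a polynomial in the values of the $\varphi_\kappa$ and their derivatives on non-zero rational linear forms. This gives boundedness. The description of $\psi$ in the proof of Proposition \ref{prop:J} shows that the coefficient is rational in $w$. Its poles in $w$ are roots of unity or roots of the $\varepsilon_j-w^m\varepsilon_i$ with $m\ge1$. Moreover
\[
\varphi(L)=\ch\frac{\nu L^\vee-\mu}{1-L^\vee},
\]
and $\ch L^\vee$ is $w$ times the Chern character of the cotangent line. By \eqref{KRR} the Taylor coefficients at $w=0$ are therefore combinations of characters of $\T$, that is, Laurent polynomials in $\varepsilon$. Clearing the poles gives a polynomial in $w$ whose coefficients are again Laurent polynomials. The claim follows.

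We now construct $\Gamma\in1+q\,\C(w)\ps q$ with $J_\alpha=\Gamma I_\alpha^0$ for all $\alpha$. Suppose this holds modulo $q^d$, and let $\delta_\alpha$ be the coefficient of $q^d$ in $J_\alpha-\Gamma I_\alpha^0$. It is tame. The family $\Gamma I^0$ satisfies (A) and (B), so near $s=z=0$ the only pole of $\delta_\alpha$ is $z=0$. Each hypersurface $\varepsilon_j=w^m\varepsilon_i$ of $(\C^\times)^{N+1}$ is irreducible and passes through the identity. So none of them is a pole, and $\delta_\alpha$ is a Laurent polynomial in $\varepsilon$. Being bounded along all the rays above, it does not depend on $\varepsilon$. Permuting the coordinates of $\C^N$ then shows that it does not depend on $\alpha$. Adding $q^d\delta_\alpha$ to $\Gamma$ completes the induction.

By (C) we have $z\log\Gamma\in q\,\C\ps{z,q}$. This series is reduced and $J=I^{z\log\Gamma}$ at $\tau=0$. The uniqueness argument of Theorem \ref{thm:mirror} gives $\theta|_{\tau=0}=z\log\Gamma$, which does not involve $u$.
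\end{proof}

\subsection{An obstruction}

Let $F$ be any law over $\C$ with any extension, and write $W=qW_1+O(q^2)$. The coefficient $W_1$ turns out not to depend on the extension.

\begin{lemma}
We have
\begin{equation}\label{W1}
W_1(s_\alpha)=\sum_{i\in\alpha}\ \prod_{i'\in\alpha\setminus\{i\}}\varphi(s_{i'}-s_i)\oint\varphi(-v)\prod_{j\notin\alpha}\varphi(v+s_i-s_j)\,dv .
\end{equation}
\end{lemma}

\begin{proof}
Stable maps of degree one have no automorphisms, so \eqref{birk} holds for the coefficient of $q$ at $\tau=0$. At $z=0$ it says
\[
W_1(s_\alpha)=-\sum_{i\in\alpha}[f(z)I_{\be_i}(s_\alpha)]_+\big|_{z=0}.
\]
By \eqref{Im} each $g=f(z)I_{\be_i}(s_\alpha)$ is regular at $z=0$. For such $g$ we have $-[g]_+|_{z=0}=\oint g(v)\varphi(-v)\,dv$, since the residue at $v=0$ is $-g(0)$. Inserting \eqref{Im} gives \eqref{W1}.
\end{proof}

A dressing could conceivably be undone by a change of generators. To rule this out we look at the locus where two Bethe roots collide.

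\begin{lemma}\label{lem:obs}
Suppose that $qh_n^*(F,W)$ and $qh_n^*(F)$ are isomorphic deformations. Let $1\in\alpha$, $2\notin\alpha$ and $\alpha'=(\alpha\setminus\{1\})\cup\{2\}$. Then the power series
\[
\omega=\frac{W_1(s_\alpha)-W_1(s_{\alpha'})}{s_1-s_2}\bigg|_{s_2=s_1}=\frac{\partial W_1}{\partial u_1}(s_\alpha)\bigg|_{s_2=s_1}
\]
vanishes.
\end{lemma}

\begin{proof}
Put $\epsilon=s_1-s_2$, let $K$ be the fraction field of $\C\ps{s_1,s_3,\dots,s_N}$, and extend scalars to the complete local ring $O=K\ps{\epsilon,q}$. Set $u=s_\alpha+\xi$ and
\[
A_W=O\ps\xi/\langle B_i:i\in\alpha\rangle .
\]
By the implicit function theorem, the equations $B_i=0$ with $i\ne1$ express the $\xi_i$ with $i\ne1$ as series in $\xi_1,\epsilon,q$. These series are divisible by $q$, and modulo $q^2$ they do not depend on $W$. Substituting them into $B_1$ gives $A_W=O\ps{\xi_1}/\langle E_W\rangle$. Give $\xi_1$ and $\epsilon$ weight one and $q$ weight two. Then there are non-zero $c_1,c_2\in K$ with
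\begin{align*}
E_0&=c_1\xi_1(\xi_1+\epsilon)-c_2q+(\text{weight}\ge3),\\
E_W-E_0&=-c_2\,\omega\,q^2+(\text{weight}\ge5).
\end{align*}
For the second line, note that the $\xi_i$ with $i\ne1$ enter $B_1$ only through its term divisible by $q$. In particular $A_W$ is free of rank two over $O$.

The algebra $qh_n^*(F,W)\otimes O$ is a product of local rings. It maps to $A_W$ because the Vandermonde determinant of the $y_i$ is a unit in $O\ps\xi$. The map is onto by Nakayama's lemma, since $\sum_iu_i$ generates the closed fibre $K[\xi_1]/\langle\xi_1^2\rangle$. The local factor through which it passes has rank two: at $q=0$ the fixed points which meet $\alpha$ at $\epsilon=0$ are just $\alpha$ and $\alpha'$. So this factor is $A_W$. An isomorphism of deformations preserves the factor belonging to $\alpha$, and therefore $A_W\cong A_0$ as $O$-algebras.

The equation $\partial E_W/\partial\xi_1=0$ has a unique solution $\xi_1$ in the maximal ideal of $O$. Let $D_W\in O$ be the value of $E_W$ there. The module of K\"ahler differentials of $A_W$ over $O$ is isomorphic to $O/\langle D_W\rangle$. Hence $D_0$ divides $D_W-D_0$. The critical points of $E_W$ and $E_0$ differ in weight at least four, so
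\[
D_0=-\tfrac14c_1\epsilon^2-c_2q+(\text{weight}\ge3),\qquad D_W-D_0=-c_2\,\omega\,q^2+(\text{weight}\ge5).
\]
Comparing terms of lowest weight, $\frac14c_1\epsilon^2+c_2q$ divides $\omega q^2$ in $K[\epsilon,q]$. This forces $\omega=0$.
\end{proof}

\subsection{Solving the obstruction equations}

The final computation is close in spirit to the classification of rigid Hirzebruch genera \cite{Mu}. If $g$ is a power series, then $\oint g(v)\prod_j\varphi(v-x_j)\,dv$ is a divided difference of a power series. It is therefore a power series in the $x_j$, which may be specialised freely. Put
\[
\Pi(x_1,x_2,x_3)=\oint\varphi(v-x_1)\varphi(v-x_2)\varphi(v-x_3)\,dv,\qquad\Pi_0(x)=\Pi(x,0,0).
\]
The series $\Pi$ is symmetric and invariant under simultaneous translations.

\begin{proof}[Proof of (b)$\Rightarrow$(c) in Theorem \ref{thmC}]
By Theorem \ref{thm:mirror}, Lemma \ref{lem:obs} applies to all $\Gr_{1,N}$ and to $\Gr_{2,4}$. Set $\sigma(v)=f(v)\varphi(-v)=-1+\cdots$. For $n=1$ formula \eqref{W1} becomes
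\[
W_1(s_i)=\oint\sigma(v-s_i)\prod_{j=1}^N\varphi(v-s_j)\,dv .
\]
At $s_1=s_2=0$ the equation $\omega=0$ reads
\begin{equation}\label{obs}
\oint\sigma'(v)\,\varphi(v)^2\prod_{j=3}^N\varphi(v-s_j)\,dv=0\qquad(N\ge2).
\end{equation}
Write $\sigma=\sum_l\sigma_lf^l$ and set all $s_j=0$. Then \eqref{obs} says $N\sigma_N=\Res d\sigma/f^N=0$ for all $N\ge2$. So $\sigma=-1-\beta f$ for some $\beta\in\C$, that is,
\[
\varphi(-v)=-\varphi(v)-\beta .
\]
In particular $\varphi(v)^2=v^{-2}-\beta v^{-1}+\cdots$. Taking the residues at $v=0$ and $v=x$ gives
\begin{equation}\label{Pi0}
\Pi_0=\varphi'+\varphi^2+\beta\varphi+\beta^2 .
\end{equation}
We show that $\Pi_0$ is constant.

\emph{The case $\beta\ne0$.} Here $\sigma'=\beta\varphi'/\varphi^2$. Take $N=4$, $s_3=0$ and $s_4=x$ in \eqref{obs}, and integrate by parts:
\[
0=\beta\oint\varphi(v)\varphi'(v)\varphi(v-x)\,dv=\tfrac12\beta\,\Pi_0'(x).
\]

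\emph{The case $\beta=0$.} Now $\varphi$ is odd. For $\Gr_{2,4}$ and $\alpha=\{1,3\}$ formula \eqref{W1} becomes
\begin{equation}\label{G24}
W_1(s_\alpha)=\varphi(s_1-s_3)\big(\Pi(s_1,s_2,s_4)-\Pi(s_3,s_2,s_4)\big).
\end{equation}
Exchanging $s_1$ and $s_2$ gives $W_1(s_{\alpha'})$. So $\omega$ is obtained by applying $\partial_{s_1}-\partial_{s_2}$ to \eqref{G24} and setting $s_2=s_1$. By symmetry and translation invariance, the derivative of $\Pi$ in its second argument at $(x,0,0)$ is $-\frac12\Pi_0'(x)$. At $s_1=s_2=s_4=0$ and $s_3=x$ we thus get
\[
0=\omega=\varphi'(x)\big(\Pi_0(0)-\Pi_0(x)\big)+\tfrac12\varphi(x)\,\Pi_0'(x).
\]
If $\Pi_0(x)-\Pi_0(0)$ had a non-zero leading term $Cx^l$, the right hand side would have the non-zero leading term $(1+l/2)\,Cx^{l-2}$. So $\Pi_0$ is constant.

In both cases \eqref{Pi0} shows that $f'=-\varphi'/\varphi^2$ is a polynomial in $f$ of degree at most two with constant term $1$. Thus $f'=(1+\mu f)(1+\nu f)$ for some $\mu,\nu\in\C$. This is the differential equation of the exponential of \eqref{hyp}.
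\end{proof}

\begin{example}
Let $\varphi(u)=u^{-1}+c_1u+c_3u^3+\cdots$ be odd, as it is for the Ochanine elliptic genus. Then $\Pi_0=3c_1+(c_1^2+5c_3)x^2+\cdots$. For $\Gr_{2,4}$ formula \eqref{G24} gives
\[
W_1=(c_1^2+5c_3)(2u_1+2u_2-s_1-s_2-s_3-s_4)+\cdots,
\]
where the omitted terms have higher order in $u$ and $s$. So to leading order the twist parameter $q$ is dressed to $q+2(c_1^2+5c_3)q^2$. For the hyperbolic law with $\varphi=\coth u$ we have $c_1=1/3$ and $c_3=-1/45$, and the correction vanishes.
\end{example}

\end{document}
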